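\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Stell}{\operatorname{Stell}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\zero}{\widehat{0}}
\newcommand{\one}{\widehat{1}}
\renewcommand{\H}{\mathrm{H}}

\title[The stellahedral formula]{A short proof of the stellahedral formula for augmented Chow polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06A07, 52B05}

\begin{document}

\begin{abstract}
Faustini, Ferroni, and Piazza proved that the stellahedral transform of an Eulerian poset $P$ is Eulerian, and that its toric $h$-polynomial is the right augmented Chow polynomial of $P$. We derive both facts from one identity, obtained by expanding the Chow function as a geometric series. Eulerianity is the constant term of this identity. The argument needs no Bier posets, no order complexes, and no theorems about Chow functions. It also gives the toric $h$-polynomial of every upper interval of the transform.
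\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

Several invariants that were first studied for matroids have counterparts for Eulerian posets, and these counterparts turn out to be $h$-polynomials. Ferroni, Matherne, and Vecchi \cite[Theorem~5.4]{FMV} obtained the Chow polynomial from the order complex, and Ferroni and Riccardi \cite{FR} obtained the $Z$-polynomial from the poset of intervals. To treat augmented Chow polynomials, Faustini, Ferroni, and Piazza \cite{FFP} introduced the following construction.

\begin{definition}
For a bounded poset $P$, let $S(P)$ consist of the pairs $(c,y)$ in which $c$ is a chain of $P$ containing $\zero$, and $y\in P$ satisfies $\max c\le y$. Order these pairs by
\[
(c,y)\le(d,w)\iff c\subseteq d\ \text{ and }\ w\le y.
\]
Adjoining a maximum $\top$ to $S(P)$ gives the \emph{stellahedral transform} $\Stell(P)$.
\end{definition}

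The purpose of this note is to give a simpler proof of their main result. We include in the statement the Eulerianity of the transform, on which the definition of its toric $h$-polynomial rests.

\begin{theorem}[{\cite[Theorems~1.2 and~1.4]{FFP}}]\label{thm:main}
If $P$ is Eulerian, then so is $\Stell(P)$, and the toric $h$-polynomial of $\Stell(P)$ is the right augmented Chow polynomial $F_P$.
\end{theorem}

In \cite{FFP} the two assertions have separate proofs. For the first, an auxiliary poset, the chain lift of $P$, is shown to be Eulerian by an analysis of four kinds of intervals. The transform is then identified with a Bier poset of the chain lift, so that a theorem of Bj\"orner, Paffenholz, Sj\"ostrand, and Ziegler \cite[Theorem~3.1]{BPSZ} applies. For the second, the toric $g$-polynomials below $\top$ are computed, and the sum defining the toric $h$-polynomial is regrouped into $h$-polynomials of order complexes. These are converted into $F_P$ by three results of \cite{FMV}: Theorem~5.4 and Propositions~3.6 and~3.15.

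Our starting point is that the elements of $S(P)$ are exactly the terms that appear when the definition of $F_P$ is multiplied out. In the same way, the elements above any $z\in S(P)$ are the terms of a product of Chow polynomials and one augmented Chow polynomial. At $x=0$ this expansion says that $[z,\top]$ has equally many elements of even and odd rank. For general $x$ it gives the following refinement of Theorem~\ref{thm:main}, in which $\H$ and $F$ are the Chow function and the right augmented Chow function of $P$.

\begin{theorem}\label{thm:upper}
Let $P$ be Eulerian and let $z=(c,y)\in S(P)$, where $c=\{\zero=c_0<\dots<c_k\}$. The interval $[z,\top]$ of $\Stell(P)$ has toric $h$-polynomial
\[
\H_{c_0c_1}\H_{c_1c_2}\cdots\H_{c_{k-1}c_k}\,F_{c_ky}.
\]
\end{theorem}

Beyond elementary facts about Eulerian posets, we quote only the existence and uniqueness of Kazhdan--Lusztig--Stanley functions, which is needed to state the theorems. We retain one step of the original argument, the description of the intervals below $\top$, and prove it in full. The other results of \cite{FFP}, on Cohen--Macaulay posets, polytopes, and positivity, are neither used nor reproved.

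\subsection*{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:below} treats the intervals below $\top$. Section~\ref{sec:chow} contains the expansion and the proof of both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Eulerian posets and KLS functions}

All posets are finite. Let $P$ be bounded and graded, with rank function $\rho$, and put $\rho_{st}=\rho(t)-\rho(s)$. The \emph{length} of a chain $c$ is $\ell(c)=|c|-1$. We work in the incidence algebra of $P$ over $\mathbb{Z}[x]$, with product $(ab)_{st}=\sum_{s\le u\le t}a_{su}b_{ut}$, identity $\delta$, zeta function $\zeta$, and M\"obius function $\mu=\zeta^{-1}$. Set
\[
\varepsilon_{st}=(x-1)^{\rho_{st}},\qquad a^{\rev}_{st}(x)=x^{\rho_{st}}a_{st}(x^{-1}),
\]
the latter for elements $a$ satisfying $\deg a_{st}\le\rho_{st}$.

We call $P$ \emph{Eulerian} when $\mu_{st}=(-1)^{\rho_{st}}$ for all $s\le t$. Equivalently, each interval with more than one element has as many elements of even rank as of odd rank. Boolean lattices are Eulerian, and the class is closed under intervals, duals, and direct products; see \cite[Sections~3.8 and~3.16]{EC1}.

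\begin{theorem}[{Stanley \cite{Sta}; see also \cite[Theorem~2.2]{Pro}}]\label{thm:kls}
Let $P$ be Eulerian. Among the elements $a$ of its incidence algebra with $a_{ss}=1$ for all $s$ and $\deg a_{st}<\rho_{st}/2$ for all $s<t$, there is exactly one solution $f$ of $f^{\rev}=\varepsilon f$, and exactly one solution $g$ of $g^{\rev}=g\varepsilon$.
\end{theorem}

These are the right and left \emph{Kazhdan--Lusztig--Stanley (KLS) functions}. By uniqueness, $g_{st}$ depends only on the poset $[s,t]$, and it is called the \emph{toric $g$-polynomial} of that poset. For $s<t$, the \emph{toric $h$-polynomial} of $[s,t]$ is
\begin{equation}\label{eq:h}
h_{st}=\frac{g^{\rev}_{st}-g_{st}}{x-1}=\sum_{s\le u<t}g_{su}\,(x-1)^{\rho_{ut}-1}.
\end{equation}

\subsection{Chow functions}

Let $P$ be Eulerian and put $\eta=(\varepsilon-\delta)/(x-1)$. Thus $\eta_{ss}=0$, and $\eta_{st}=(x-1)^{\rho_{st}-1}$ for $s<t$. The reduced kernel of \cite{FMV} is $\eta-\delta$, so the \emph{Chow function} and the \emph{right augmented Chow function} are, by definition,
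\[
\H=(\delta-\eta)^{-1},\qquad F=\H f^{\rev}=\H\,\varepsilon f.
\]
The \emph{right augmented Chow polynomial} is $F_P=F_{\zero\one}$.

At $x=0$ we have $\varepsilon=\mu$, and hence $\delta-\eta=\mu$. The degree bound on $f$ gives $f^{\rev}=\delta$ there. Therefore $f=\varepsilon^{-1}f^{\rev}$, $\H$, and $F$ all specialize to $\zeta$:
\begin{equation}\label{eq:zero}
f_{st}(0)=\H_{st}(0)=F_{st}(0)=1\qquad\text{for all }s\le t.
\end{equation}

\section{The stellahedral transform below its maximum}\label{sec:below}

From now on $P$ is an Eulerian poset of rank $n$, and $\rho$, $f$, $\H$, $F$ always refer to $P$.

The formulas in the next lemma are those of \cite[Lemma~3.2 and Proposition~5.1]{FFP}, and the uniqueness argument is the one used there and in \cite[Section~3]{FR}. It amounts to the classical fact that taking a pyramid does not change the toric $g$-polynomial (cf.\ \cite{Kal}). Product descriptions of the intervals below the maximum already appear for Bier posets in \cite{BPSZ}.

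\begin{lemma}\label{lem:below}
The poset $\Stell(P)$ is bounded and graded, and an element $(d,w)\in S(P)$ has corank $\rho(w)-\ell(d)+1$. Each interval $[(c,y),(d,w)]$ of $S(P)$ is Eulerian, with toric $g$-polynomial $f_{wy}$.
\end{lemma}

\begin{proof}
Let $B$ be the Boolean lattice of all subsets of $P$ containing $\zero$, and let $P^*$ be the dual of $P$. Shrinking $c$ or raising $y$ keeps a pair $(c,y)$ in $S(P)$, so $S(P)$ is a lower order ideal of the Eulerian poset $Q=B\times P^*$. Hence it has minimum $(\{\zero\},\one)$, its intervals are Eulerian, and $(d,w)$ has rank $\ell(d)+n-\rho(w)$. If $(d,w)$ is maximal in $S(P)$, then $d$ is a maximal chain of $[\zero,w]$, and this rank is $n$. So $\Stell(P)$ is graded of rank $n+1$, with the stated coranks.

Define $\varphi$ in the incidence algebra of $Q$ by $\varphi_{(c,y),(d,w)}=f_{wy}$. It equals $1$ when $w=y$, and otherwise has degree less than $\rho_{wy}/2$, so it satisfies the normalization and degree bound of Theorem~\ref{thm:kls}. Write $\varepsilon_Q$ for the function $\varepsilon$ of $Q$. By the binomial theorem and $\varepsilon f=f^{\rev}$,
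\[
(\varphi\,\varepsilon_Q)_{(c,y),(d,w)}
=\sum_{c\subseteq e\subseteq d}(x-1)^{|d\setminus e|}\sum_{w\le v\le y}(x-1)^{\rho_{wv}}f_{vy}
=x^{|d\setminus c|}f^{\rev}_{wy}
=\varphi^{\rev}_{(c,y),(d,w)}.
\]
Thus $\varphi$ is the left KLS function of $Q$.
\end{proof}

\section{Stellahedral transform and Chow functions}\label{sec:chow}

\subsection{The expansion}

We expand $\H$ as a sum over chains, just as one expands $\mu$ in the usual proof of Hall's theorem \cite[Proposition~3.8.5]{EC1}.

\begin{proposition}\label{prop:key}
For $(c,y)\in S(P)$ with $c=\{\zero=c_0<\dots<c_k\}$, we have
\begin{equation}\label{eq:key}
\sum_{\substack{(d,w)\in S(P)\\ (d,w)\ge(c,y)}}f_{wy}\,(x-1)^{\rho(w)-\ell(d)}
=\H_{c_0c_1}\cdots\H_{c_{k-1}c_k}\,F_{c_ky}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\eta$ is nilpotent, $\H=\delta+\eta+\eta^2+\cdots$. Each chain of length $j$ from $s$ to $t$ contributes $(x-1)^{\rho_{st}-j}$ to $(\eta^j)_{st}$. Together with $F=\H\,\varepsilon f$, this gives
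\[
\H_{st}=\sum_{\substack{a:\ \min a=s\\ \max a=t}}(x-1)^{\rho_{st}-\ell(a)},
\qquad
F_{st}=\sum_{\substack{(a,w):\ \min a=s\\ \max a\le w\le t}}f_{wt}\,(x-1)^{\rho_{sw}-\ell(a)},
\]
where $a$ denotes a chain of $P$.

A pair $(d,w)\ge(c,y)$ consists of a chain $d\supseteq c$ and an element $w$ with $\max d\le w\le y$. Cutting $d$ at $c_1,\dots,c_k$, we see that this is the same as a chain from $c_{i-1}$ to $c_i$ for each $1\le i\le k$, together with a pair $(a,w)$ with $\min a=c_k$ and $\max a\le w\le y$. These data index the terms of the product in \eqref{eq:key}. The lengths of the pieces add up to $\ell(d)$ and the rank differences add up to $\rho(w)$, so corresponding terms agree.
\end{proof}

\subsection{Augmented Chow polynomials}

It remains to read \eqref{eq:key} in two ways.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:upper}]
Fix $z=(c,y)\in S(P)$, and write $r(u)$ for the corank of $u$ in $\Stell(P)$. By Lemma~\ref{lem:below}, the term of \eqref{eq:key} indexed by $u=(d,w)$ is the toric $g$-polynomial of $[z,u]$ times $(x-1)^{r(u)-1}$.

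First put $x=0$. By \eqref{eq:zero}, identity \eqref{eq:key} becomes
\[
\sum_{z\le u<\top}(-1)^{r(u)-1}=1,
\qquad\text{that is,}\qquad
\sum_{z\le u\le\top}(-1)^{r(u)}=0.
\]
So $[z,\top]$ has as many elements of even rank as of odd rank. This holds for every $z$, and Lemma~\ref{lem:below} covers the intervals not containing $\top$. Hence $\Stell(P)$ is Eulerian.

Now \eqref{eq:h} applies to $\Stell(P)$, and shows that the left side of \eqref{eq:key} is the toric $h$-polynomial of $[z,\top]$. This is Theorem~\ref{thm:upper}. For the minimum $z=(\{\zero\},\one)$ the right side is $F_{\zero\one}=F_P$, which proves Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Let $P$ be the Boolean lattice of rank $2$, so that $f=\zeta$. In \eqref{eq:key}, with $(c,y)$ the minimum, the element $w=\zero$ contributes $1$, each of the two atoms contributes $(x-1)+1$, and $w=\one$ contributes $(x-1)^2+3(x-1)+2$. The total is
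\[
F_P=(x-1)^2+5(x-1)+5=x^2+3x+1,
\]
the $h$-polynomial of a pentagon, whose face poset is $\Stell(P)$.
\end{example}

\begin{remark}
Suppose $n\ge1$ and take $z=(\{\zero,\one\},\one)$. Then $[z,\top]$ is the face poset of the order complex of $P\setminus\{\zero,\one\}$ with a maximum adjoined, and Theorem~\ref{thm:upper} gives $\H_{\zero\one}$ as its $h$-polynomial. So the identity of \cite[Theorem~5.4]{FMV}, which is an input to the original proof of Theorem~\ref{thm:main}, is another instance of \eqref{eq:key}.
\end{remark}

\end{document}
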